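# Overall equilibrium as an attractor: nonlinear stability of the Einstein universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barceló proposed that a cosmological term tied to the matter content could drive the universe towards the Einstein static solution. His equations are homogeneous and give undamped oscillations, so the approach to equilibrium remained a conjecture. In this letter we give a local, covariant and causal law for the vacuum energy under which it can be proved. For any positive viscosity of the matter, and any linear equation of state from dust to radiation, all sufficiently small perturbations of the Einstein universe are future complete and return to it exponentially fast. The result holds for the full nonlinear Einstein equations, with no symmetry assumed. We also prove that no perfect-fluid model whose transfer law acts separately along each flow line can have this property.

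## 1 Introduction

Einstein conceived his universe as a state of equilibrium [1], and Eddington found that a change of radius destroys that equilibrium [2]. The other perturbations are better behaved. Inhomogeneous density modes oscillate when the squared sound speed exceeds $1/5$, and vector and tensor modes are neutral [3].

Barceló [4] attributed the instability to the constancy of the cosmological term. For matter with $p_M=(\gamma-1)\rho_M$, he let the vacuum energy $\rho_V$ respond to the scale factor $a$ through

$$
\frac{d}{da}\Big[\rho_V-\frac{3\gamma-2}{2}\rho_M\Big]=-\frac{\rho_V}{\tau}. \tag{1}
$$

He obtained closed Friedmann universes that oscillate around the static one. He then suggested that inhomogeneities would damp these oscillations until the radius came to rest.

Other mechanisms that make the homogeneous mode oscillate have been found since, notably the vacuum energy of Carneiro and Tavakol [5]. Linear inhomogeneous perturbations have been included for a ghost field [6], and for the "simple harmonic universe", which has a negative cosmological constant and matter of negative pressure [7]. These works establish neutral stability. A thermodynamic argument for stability in contact with a heat bath appears in [8]. With a constant cosmological term, Bianchi IX models are unstable [9], and their viscous versions have been shown to possess a stable subspace [10]. We know of no proof of nonlinear stability without symmetry, for any kind of matter.

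The known nonlinear stability theorems for spatially compact universes rely on expansion to dilute the perturbations. This is so from the accelerated case [11] to the recent Einstein–de Sitter theorem of Bernhardt, Fajman and Wyatt [12]. In a static closed universe, waves are not diluted and cannot escape.

Here we keep Barceló's idea of prescribing a law for a combination of $\rho_V$ and $\rho_M$, and add two ingredients. The matter is viscous, so it absorbs gravitational waves. The response of the vacuum propagates in space, so it can treat the radius and the sound waves differently. Section 2 states the model and the theorem, Sections 3 and 4 contain the proof, and Section 5 shows why laws like (1) do not suffice.

## 2 The model

We set $8\pi G=1$ and take the equilibrium radius as the unit of length. The unknowns are a metric $g$, a scalar $\rho_V$ and a future timelike vector $J=nu$, with $g(u,u)=-1$. The matter has

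$$
\rho_M=\frac2\gamma\,n^\gamma,\qquad p_M=(\gamma-1)\rho_M,\qquad 1\le\gamma\le\tfrac43 .
$$

We impose $G_{\mu\nu}=T_{\mu\nu}$, where, for a constant $\eta>0$,

$$
T_{\mu\nu}=\gamma\rho_Mu_\mu u_\nu+(p_M-\rho_V)g_{\mu\nu}-\eta\big(\nabla_\mu J_\nu+\nabla_\nu J_\mu-g_{\mu\nu}\nabla_\alpha J^\alpha\big). \tag{2}
$$

The last term is a particular first-order viscous stress, of the general kind developed in [13]. Define

$$
\Phi=\rho_V+\Big(1-\frac\gamma2\Big)\rho_M .
$$

Let $\theta$, $A$, $\sigma$, $\omega$ be the expansion, acceleration, shear and vorticity of $u$, and let $D$ be the derivative orthogonal to $u$. The total density, pressure, energy flux and anisotropic stress relative to $u$ are

$$
\begin{aligned}
\rho_T&=n^\gamma+\Phi+\eta(u\cdot\nabla n-n\theta), & q&=\eta(nA-Dn),\\
p_T&=n^\gamma-\Phi+\eta(u\cdot\nabla n+\tfrac13n\theta), & \pi&=-2\eta n\sigma .
\end{aligned} \tag{3}
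$$

Thus the shear viscosity is $\eta n$. At constant $\rho_V$, inserting the ideal equation $u\cdot\nabla n=-n\theta$ into $p_T-(\gamma-1)\rho_T$ gives the bulk viscosity $2\eta n(4/3-\gamma)\ge0$.

Reversing the trace, Einstein's equations become

$$
R_{\mu\nu}+\eta\,(\mathcal L_Jg)_{\mu\nu}=2n^\gamma u_\mu u_\nu+\Phi\,g_{\mu\nu}. \tag{4}
$$

In place of (1) we propose

$$
\Box\Phi-\Gamma\,u\cdot\nabla\Phi=F(\Phi,\rho_T), \tag{5}
$$

where $\Gamma>0$ is a constant and $F$ is any smooth function with

$$
F(2,3)=0,\qquad \partial_\Phi F(2,3)=m^2,\qquad \partial_{\rho_T}F(2,3)=-\kappa .
$$

If $\Omega$ is the metric of the unit three-sphere, these equations admit the Einstein universe

$$
\bar g=-dt^2+\Omega,\qquad J=\partial_t,\qquad \Phi=2 . \tag{6}
$$

It has $\rho_T=3$, $p_T=-1$ and $\rho_V=\frac{3\gamma-2}{2}\rho_M$.

We require

$$
z:=\frac{2\eta m^2-4\Gamma}{2\eta+\Gamma}>0,\qquad 0<6\kappa-4m^2<z\,(m^2-4+2\eta\Gamma-z),\qquad 5\kappa<2m^2+16 . \tag{7}
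$$

These inequalities define an open set, which is nonempty for every $\eta>0$. For example, they hold, with $z=2$, for

$$
\Box\Phi-2\eta\,u\cdot\nabla\Phi=8\Phi-6\rho_T+2 . \tag{8}
$$

**Causality.** Conservation of (2) reads

$$
\eta(\Box J_\nu+R_{\nu\mu}J^\mu)=\nabla^\mu\big[2n^\gamma u_\mu u_\nu+(n^\gamma-\Phi)g_{\mu\nu}\big].
$$

Take the components $J^\nu$ as unknowns. Second derivatives of $g$ then enter the left side only through the derivative along $J$ of the contracted Christoffel symbols, and these symbols vanish in wave coordinates. In such coordinates $(g,J,\Phi)$ obeys a system with diagonal principal part $g^{\alpha\beta}\partial_\alpha\partial_\beta$. Signals therefore stay within the light cone, and solutions are geometrically unique by the usual argument.

**Initial data.** The data on $S^3$ are a metric $\hat g$, a second fundamental form $\hat k$, and the values of $J$, $\Phi$ and $\partial_t\Phi$. Here $\partial_t$ is identified with the unit normal. The normal derivative of $J$ enters $T_{0\mu}$ as $-\eta\nabla_0J_\mu$. The four Einstein constraints just determine this derivative, so the listed data are free. We measure their size by

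$$
\varepsilon=\|\hat g-\Omega\|_{H^{N+1}}+\|(\hat k,\,J-\partial_t,\,\Phi-2)\|_{H^N}+\|\partial_t\Phi\|_{H^{N-1}} .
$$

**Theorem.** *Let $\eta>0$ and $1\le\gamma\le4/3$, and assume (7). There is $\alpha_*>0$ such that, for each $\alpha\in(0,\alpha_*)$, there exist $N$, $\varepsilon_0>0$ and $C$ with the following property. All smooth data with $\varepsilon\le\varepsilon_0$ have a smooth development solving (4)–(5) on $[0,\infty)\times S^3$. Its causal geodesics are future complete, and*

$$
\|g-\bar g\|_{H^5}+\|(\partial_tg,\,J-\partial_t,\,\Phi-2)\|_{H^4}\le C\varepsilon\,e^{-\alpha t}. \tag{9}
$$

*For the law (8) with $\eta^2\le1/5$, one can take $\alpha_*=\eta$.*

This last value is exactly the decay rate of linear gravitational waves in the model.

## 3 Oscillations around the equilibrium

Let us linearize around (6). From now on a dot means $\partial_t$, $D$ is the connection of $\Omega$, and $\Delta=D^iD_i$. Put $K=\ell(\ell+2)$. The eigenvalues of $-\Delta$ are $K$ on scalars ($\ell\ge0$), $K-1$ on transverse vectors ($\ell\ge1$), and $K-2$ on transverse traceless tensors ($\ell\ge2$).

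Perturbations proportional to $e^{st}$ will lead to the following polynomials:

$$
\begin{aligned}
&\text{(a)}\quad \chi_K=(s^2+2\eta s+K-4)(s^2+\Gamma s+K+m^2)-2\kappa(K-3), && \ell\ne1,\\
&\text{(b)}\quad s^2+\Gamma s+3+m^2,\\
&\text{(c)}\quad (\eta s+2+2\eta^2)(\eta s+\gamma)+\eta^2K, && \ell\ge0,\\
&\text{(d)}\quad (\eta s+2)(s+2\eta)+\eta(K-3), && \ell\ge1,\\
&\text{(e)}\quad s^2+2\eta s+\lambda, && \lambda\ge1 .
\end{aligned}
$$

Define $-\alpha_*$ as the supremum of the real parts of all their roots.

**Lemma 1.** *Under (7), $0<\alpha_*\le\eta$. For the law (8) with $\eta^2\le1/5$, $\alpha_*=\eta$.*

*Proof.* Conditions (7) imply $m^2>0$ and $\kappa>0$. The quadratics (b)–(e) have positive coefficients, so their roots lie in the left half-plane. The largest real part of a root does not increase when the constant term increases. Each family is therefore controlled by its first member. Family (e) gives $\alpha_*\le\eta$.

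For $K=0$ we have $\chi_0=s^4+a_1s^3+a_2s^2+a_3s+a_4$, with

$$
a_1=2\eta+\Gamma,\qquad a_2=m^2-4+2\eta\Gamma,\qquad a_3=a_1z,\qquad a_4=6\kappa-4m^2 .
$$

The Routh–Hurwitz conditions are $a_1,a_3,a_4>0$ and $a_1a_2a_3>a_3^2+a_1^2a_4$. They are the first two conditions in (7).

For $K\ge8$ write $\chi_K=\det(s^2+sB+S)$, where

$$
B=\begin{pmatrix}2\eta&0\\0&\Gamma\end{pmatrix},\qquad S=\begin{pmatrix}K-4&\sqrt{2\kappa(K-3)}\\ \sqrt{2\kappa(K-3)}&K+m^2\end{pmatrix}.
$$

The matrix $S$ is positive definite when $2\kappa<(K+m^2)(K-4)/(K-3)$. The right side increases with $K$, and at $K=8$ this is the last condition in (7). If $v$ is a unit null vector of $s^2+sB+S$, then $s^2+s\,v^*Bv+v^*Sv=0$, and so $\operatorname{Re}s<0$.

To make this uniform in $K$, fix $0<\mu<\min(\eta,\Gamma/2)$ and put $s=s'-\mu$. This replaces $B$ by $B-2\mu$ and $S$ by $S-\mu B+\mu^2$. Both are positive definite for large $K$. Hence only finitely many $\chi_K$ have a root with $\operatorname{Re}s\ge-\mu$, and $\alpha_*>0$.

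For the law (8),

$$
\chi_K=(s^2+2\eta s+K+2)^2-12K .
$$

Its roots solve $s^2+2\eta s+K+2\pm\sqrt{12K}=0$. The constant term is $2$ for $K=0$, and is at least $10-\sqrt{96}>1/5$ for $K\ge8$. If $\eta^2\le1/5$, all roots of (a), (b) and (e) therefore have real part $-\eta$. Those of (c) and (d) have real part at most $-\gamma/\eta$ and $-2\eta$ respectively. ∎

**Lemma 2.** *Let $(h,\delta J,\varphi)$ be a smooth linearized perturbation of $(g,J,\Phi)$ that solves (4)–(5) and is proportional to $e^{st}$, with $\operatorname{Re}s>-\alpha_*$. Then $\varphi=0$, and there is a smooth vector field $\xi$ with $h=\mathcal L_\xi\bar g$ and $\delta J=\mathcal L_\xi\partial_t=-\dot\xi$.*

*Proof.* Let $\nu$, $E$, $P$ be the perturbations of $n$, $\rho_T$, $p_T$. These, and also $\varphi,\theta,A,\sigma,\omega$, are gauge invariant, since their background values are constant scalars or zero. From (3),

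$$
E=\varphi+\gamma\nu+\eta(\dot\nu-\theta),\qquad P=E-2\varphi+\tfrac43\eta\theta,\qquad q=\eta(A-D\nu). \tag{10}
$$

We use four standard identities [14]: energy conservation, momentum conservation, Raychaudhuri's equation and the momentum constraint. With $\omega_{ij}=D_{[i}\delta u_{j]}$, their linearizations are

$$
\dot E+2\theta+D\cdot q=0, \tag{11}
$$

$$
\dot q_i+2A_i+D_iP-2\eta D^j\sigma_{ij}=0, \tag{12}
$$

$$
\dot\theta-D\cdot A+\tfrac12(E+3P)=0, \tag{13}
$$

$$
D^j(\sigma_{ij}+\omega_{ij})=\tfrac23D_i\theta-q_i . \tag{14}
$$

*Scalar modes.* Project on a scalar harmonic. The divergences of (12) and (14) give

$$
(s+2\eta)D\cdot q+2D\cdot A-KP+\tfrac43\eta K\theta=0 .
$$

Eliminating $D\cdot q$ and $D\cdot A$ by (11) and (13), we find

$$
(s^2+2\eta s-1)E+(K-3)\big(P-\tfrac43\eta\theta\big)=0 .
$$

By (10), this equation and the linearization of (5) form a closed pair:

$$
(s^2+2\eta s+K-4)E=2(K-3)\varphi,\qquad (s^2+\Gamma s+K+m^2)\varphi=\kappa E . \tag{15}
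$$

This closure is the reason for writing the law in terms of $\Phi$. The determinant of (15) is $\chi_K$, so $E=\varphi=0$ when $\ell\ne1$.

A harmonic $f$ with $\ell=1$ satisfies $D_iD_jf=-f\Omega_{ij}$. Since $\sigma$ is traceless, $D^iD^j\sigma_{ij}$ has no $\ell=1$ component. By (14) and (11) that component equals $-2\theta-D\cdot q=sE$, so $sE=0$. Together with $(s^2+2\eta s-1)E=0$, this gives $E=0$. Then $\varphi=0$, because $s$ is not a root of (b).

With $E=\varphi=0$, equations (10) and (13) give $\eta\theta=(\eta s+\gamma)\nu$ and $D\cdot A=(s+2\eta)\theta$. Equation (11) becomes

$$
(\eta s+2+2\eta^2)\theta+\eta K\nu=0 .
$$

Since $s$ is not a root of (c), we obtain $\nu=\theta=P=D\cdot A=0$.

*Vector modes.* Let $w$ be the transverse part of $\delta u_i$. The transverse parts of $A$ and $q$ are $sw$ and $\eta sw$. Also $D^j\omega_{ij}=\frac12(2-\Delta)w_i$, which equals $\frac12(K+1)w_i$ on a harmonic. Equations (12) and (14) yield

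$$
\big[\eta s(s+2\eta)+2s+\eta(K+1)\big]w=0 .
$$

The bracket is (d), so $w=0$. Hence $A=\omega=q=0$, and (14) shows that $\sigma$ is transverse and traceless.

*Tensor modes.* Since $A=\omega=0$, the one-form $\delta u_\mu$ is closed, and hence exact on $\mathbb R\times S^3$. A change of time coordinate removes it. A time-dependent spatial gauge transformation then removes $\delta u^i$, and the normalization of $u$ gives $\delta u^0=0$. In this gauge $\delta J=0$, $h_{0\mu}=0$ and $\dot h_{ij}=2\sigma_{ij}$. The spatial part of (4) is

$$
\tfrac12\ddot h+\eta\dot h+\mathcal Rh=0,\qquad \mathcal Rh:=\delta\mathrm{Ric}_\Omega[h]-2h . \tag{16}
$$

On transverse traceless tensors $\mathcal R=\frac12(2-\Delta)$. The time derivative of (16) therefore gives $(s^2+2\eta s+K)\sigma=0$ on each harmonic, with $K\ge8$. By (e), $\sigma=0$.

We are left with a time-independent $h$ satisfying $\mathcal Rh=0$. Decompose it as $h=h^{TT}+\mathcal L_\zeta\Omega+f\Omega$. The operator $\mathcal R$ annihilates the Lie derivative, and the trace of $\mathcal Rh$ is $-2(\Delta+3)f$. Thus $f$ has $\ell=1$, and $f\Omega=-\frac12\mathcal L_{Df}\Omega$. Finally $(2-\Delta)h^{TT}=0$ forces $h^{TT}=0$. A time-independent spatial gauge transformation now removes $h$ and leaves $\delta J=0$. ∎

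## 4 The approach to equilibrium

We need coordinates in which the pure gauge modes decay as well. We use DeTurck's reduction [15] with a gauge source, as in [11]. One growing gauge mode is removed by a finite-rank correction, an idea used by Hintz and Vasy [16]. The special feature of (4) is that the gauge condition can be solved for $J$, which leaves no constraints to propagate.

### The reduced equations

Write $g=\bar g+h$ and $\Phi=2+\varphi$. Let $\bar\nabla$ be the connection of $\bar g$, and let $\Pi_1$ be the projection on scalar harmonics with $\ell=1$. Define

$$
W^\mu=g^{\mu\lambda}g^{\alpha\beta}\big(\bar\nabla_\alpha g_{\beta\lambda}-\tfrac12\bar\nabla_\lambda g_{\alpha\beta}\big),\qquad Y^0=0,\qquad Y^i=-\tfrac13D^i\,\Pi_1(\Omega^{jk}h_{jk}),
$$

and set

$$
J=\partial_t+\frac{Y-W}{2\eta}. \tag{17}
$$

The left side of (4) becomes $\mathrm{Ric}-\frac12\mathcal L_Wg+\eta\dot g+\frac12\mathcal L_Yg$. Its principal part is $-\frac12g^{\alpha\beta}\bar\nabla_\alpha\bar\nabla_\beta h$. Equations (4)–(5) thus take the form

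$$
g^{\alpha\beta}\bar\nabla_\alpha\bar\nabla_\beta h=\mathcal N_1,\qquad g^{\alpha\beta}\bar\nabla_\alpha\bar\nabla_\beta\varphi=\mathcal N_2 . \tag{18}
$$

Here $\mathcal N_1$ depends on $h,\bar\nabla h,Y,\bar\nabla Y$ and $\varphi$. After $\ddot h$ is eliminated by the first equation, $\mathcal N_2$ depends on these and on $D^2h$, $D\dot h$ and $\bar\nabla\varphi$. Both are smooth near zero and vanish there.

Every small solution of (18), with $J$ defined by (17), solves (4)–(5) exactly. Conservation of $T_{\mu\nu}$ then follows from the Bianchi identity.

All the data in the theorem can be realized in this way. At $t=0$ take $g=-dt^2+\hat g$ and $\dot g_{ij}=2\hat k_{ij}$. Then $W_0=-\frac12\dot g_{00}+\dots$ and $W_i=-\dot g_{0i}+\dots$, where the omitted terms are already fixed. So there is a unique choice of $\dot g_{0\mu}$ for which (17) gives the prescribed $J$.

Let $U=(h,\dot h,\varphi,\dot\varphi)$, and let $\|U\|_k$ be its norm in

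$$
H^{k+1}\times H^k\times H^k\times H^{k-1}.
$$

Our data satisfy $\|U(0)\|_N\le C\varepsilon$. For $k\ge4$ this norm controls $\mathcal N_1$ in $H^k$ and $\mathcal N_2$ in $H^{k-1}$, as the energy estimate for (18) requires. The map $h\mapsto Y$ is linear and spatially smoothing. The standard iteration for quasilinear wave equations [17, Ch. 16] therefore gives a smooth local solution. It continues as long as $\|U\|_4$ stays below a small constant $\delta_0$.

Solving (18) for the second time derivatives, we write $\dot U=\mathcal GU+\mathcal Q(U)$, where $\mathcal G$ is the linear part. The norm $\|U\|_4$ bounds all arguments of $\mathcal Q$ pointwise, so the Moser estimates [17, Ch. 13] give

$$
\|\mathcal Q(U)\|_k\le C_k\|U\|_4\|U\|_{k+1}\qquad\text{when }\|U\|_4\le\delta_0 . \tag{19}
$$

### Linear decay

**Lemma 3.** *For every $\alpha'<\alpha_*$ and $t\ge0$, $\ \|e^{t\mathcal G}U\|_4\le Ce^{-\alpha't}\|U\|_{13}$.*

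*Proof.* The scalar–vector–tensor decomposition splits $\mathcal G$ into finite blocks, one for each harmonic. A scalar block contains at most four metric amplitudes, one amplitude for $\varphi$, and their time derivatives. Vector and tensor blocks are smaller. Each block is thus a matrix $\mathcal G_\ell$ of size at most $10$.

The blocks are orthogonal if the Sobolev norms are defined with the Lichnerowicz Laplacian. Since $\|\mathcal GU\|_4\le C\|U\|_5$, we have $\|\mathcal G_\ell\|\le C(1+\ell)$.

Suppose a block has an eigenvalue $s$ with $\operatorname{Re}s>-\alpha_*$. By Lemma 2 the corresponding solution has $\varphi=0$, $h=\mathcal L_\xi\bar g$ and $\delta J=-\dot\xi$. For this $h$, the linearization of $W$ is $\bar\Box\xi+\overline{\mathrm{Ric}}\,\xi$. The linearization of (17) is then

$$
\ddot\xi+2\eta\dot\xi+\mathcal B\xi=0,\qquad \mathcal B\xi=-\Delta\xi-\overline{\mathrm{Ric}}\,\xi-\tfrac23D\,\Pi_1(D_i\xi^i).
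$$

The operator $\mathcal B$ is diagonal in harmonics:

| Part of $\xi$ | Eigenvalue of $\mathcal B$ |
|---|---|
| time component, $\ell\ge0$ | $K$ |
| transverse, $\ell\ge1$ | $K-3$ |
| gradient, $\ell\ge2$ | $K-4$ |
| gradient, $\ell=1$ | $-1+2=1$ |

The last line is the purpose of $Y$. The kernel of $\mathcal B$ consists of Killing fields of $\bar g$, and all other eigenvalues are at least $1$.

By (e) and $\alpha_*\le\eta$, each harmonic component of $\xi$ is a time-independent Killing field plus $O((1+t)e^{-\alpha_*t})$. Each component of $h$ is therefore $O((1+t)e^{-\alpha_*t})$. As $h$ is proportional to $e^{st}$, it vanishes, which is a contradiction.

So all eigenvalues have real part at most $-\alpha_*$. Put $\mathcal G_\ell$ in triangular form by a unitary transformation, and expand $e^{t\mathcal G_\ell}$ by Duhamel's formula in the strictly triangular part. The expansion ends at order nine, giving

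$$
\|e^{t\mathcal G_\ell}\|\le C\,[1+t(1+\ell)]^9e^{-\alpha_*t}.
$$

Summing over the blocks proves the lemma. ∎

### High derivatives

Lemma 3 loses derivatives. This will be harmless, because high derivatives grow at a rate that does not depend on their order.

**Lemma 4.** *There is a constant $\beta>0$, independent of $k\ge4$, such that while $\|U\|_4\le\delta_0$,*

$$
\|U(t)\|_k\le C_k\|U(0)\|_k\exp\Big(\beta t+C_k\int_0^t\|U(t')\|_4\,dt'\Big).
$$

*Proof.* For a tensor field $f$, split into its time and space parts, put

$$
e(f)=\int_{S^3}\big(-g^{00}|\dot f|^2+g^{ij}D_if\cdot D_jf+|f|^2\big),
$$

with norms and volume taken from $\Omega$. Integration by parts gives

$$
\frac{d}{dt}e(f)\le Ce(f)+Ce(f)^{1/2}\,\|g^{\alpha\beta}\bar\nabla_\alpha\bar\nabla_\beta f\|_{L^2}. \tag{20}
$$

Let $L_1,\dots,L_6$ be the Lie derivatives along a basis of Killing fields of $S^3$, and let $L^I$ denote their ordered products. Define

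$$
\mathcal E_k=\sum_{|I|\le k-1}\Big[e(L^Ih)+\sum_{b=1}^6e(L_bL^Ih)+e(L^I\varphi)\Big].
$$

Each bracket is equivalent to $\|L^IU\|_1^2$, with constants independent of $I$. The sum is equivalent to $\|U\|_k^2$, with constants depending on $k$.

Apply $L^I$ to (18), and also $L_bL^I$ to its first equation. These operators commute with $\bar\nabla$, with $\Pi_1$, and with the linear parts of $\mathcal N_1$ and $\mathcal N_2$. The resulting linear terms are bounded in $L^2$ by $C\|L^IU\|_1$, with $C$ independent of $I$.

The remaining terms are derivatives of the nonlinear parts of $\mathcal N_1,\mathcal N_2$, and commutators with $g^{\alpha\beta}-\bar g^{\alpha\beta}$. After second time derivatives are replaced using (18), the Moser product and commutator estimates bound them in $L^2$ by $C_k\|U\|_4\|U\|_k$. Summing (20), we obtain

$$
\dot{\mathcal E}_k\le\big(2\beta+C_k\|U\|_4\big)\mathcal E_k
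$$

with $\beta$ independent of $k$. Gronwall's inequality completes the proof. ∎

### Proof of the theorem

We close the argument by bootstrap and interpolation; compare Fang's treatment of Kerr–de Sitter [18]. Fix $0<\alpha<\alpha'<\alpha_*$. Choose $N>14$ so large that $\vartheta=10/(N-4)$ satisfies $\vartheta\beta\le(1-\vartheta)\alpha$.

Suppose that on an interval $[0,t_1]$

$$
\|U(t)\|_4\le\delta e^{-\alpha t},\qquad\text{where }\varepsilon\le\delta\le\delta_0 . \tag{21}
$$

Lemma 4 gives $\|U(t)\|_N\le C\varepsilon e^{\beta t}$. By interpolation,

$$
\|U(t)\|_{14}\le C\|U(t)\|_4^{1-\vartheta}\|U(t)\|_N^{\vartheta}\le C\delta .
$$

Then (19) gives $\|\mathcal Q(U(t))\|_{13}\le C\delta^2e^{-\alpha t}$. Duhamel's formula and Lemma 3 yield

$$
\|U(t)\|_4\le C\varepsilon e^{-\alpha't}+C\delta^2\int_0^te^{-\alpha'(t-t')}e^{-\alpha t'}dt'\le C_1(\varepsilon+\delta^2)e^{-\alpha t},
$$

where $C_1\ge1$ is independent of $t_1$, $\delta$ and $\varepsilon$.

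Take $\delta=4C_1\varepsilon$, with $\varepsilon_0$ so small that $\delta\le\delta_0$ and $C_1\delta\le1/4$. Then (21) holds strictly at $t=0$, and wherever it holds it improves to the same bound with $\delta/2$. By continuity the solution exists for all $t\ge0$ and satisfies (21). Together with (17), this gives (9). The value of $\alpha_*$ for the law (8) comes from Lemma 1.

It remains to check completeness. Let $v$ be the tangent of a future causal geodesic with affine parameter $\lambda$, and put $\mathsf e=-g(\partial_t,v)$. Since $g$ is uniformly close to $\bar g$, the quantity $\mathsf e$ is comparable to $dt/d\lambda$ and bounds all components of $v$. The geodesic equation gives $d\mathsf e/d\lambda=-\frac12\dot g(v,v)$, so

$$
|d\log\mathsf e/dt|\le C\varepsilon e^{-\alpha t}.
$$

Hence $v$ is bounded. On a finite affine interval the geodesic stays in a compact subset of the tangent bundle, and so it can be continued. ∎

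## 5 Laws without propagation

One may ask whether a simpler law, closer to (1), would have sufficed. Consider any model in which matter and vacuum together form a perfect fluid, with $\rho_T$ and $p_T$ smooth functions of finitely many scalars $x\in\mathbb R^d$. Let these obey a smooth law along each flow line,

$$
u\cdot\nabla x=Z(x,\theta), \tag{22}
$$

for which $u\cdot\nabla\rho_T=-(\rho_T+p_T)\theta$ holds identically. The scalars may include $\rho_V$, a local scale factor and any number of relaxation variables.

**Proposition.** *In every such model, an Einstein universe of unit radius with constant $x$ has a gauge-invariant linear perturbation growing like $e^{st}$, with $s\ge1$.*

*Proof.* Linearizing gives $\delta\dot x=M\delta x+b\theta$, $E=r\cdot\delta x$ and $P=p\cdot\delta x$, with constant $M$, $b$, $r$, $p$. Energy conservation means $r^{T}M=0$ and $r\cdot b=-2$.

Take the metric $-(1+2\psi)dt^2+(1-2\psi)\Omega$, with $\psi$ a scalar harmonic times $e^{st}$. To first order its Einstein tensor has perfect-fluid form, with

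$$
E=-2(K-3)\psi,\qquad P=2(s^2-1)\psi,\qquad \theta=s(K-3)\psi . \tag{23}
$$

For $s\ne0$ we obtain a solution of the model whenever

$$
(s-M)\delta x=s(K-3)\,b\,\psi,\qquad p\cdot\delta x=2(s^2-1)\psi .
$$

Indeed, the remaining condition $r\cdot\delta x=E$ follows by contracting the first equation with $r$. This system has a nonzero solution at each root of

$$
Q_K(s)=(s^2-1)\det(s-M)-\tfrac12s(K-3)\;p\cdot\operatorname{adj}(s-M)\,b .
$$

The polynomial $Q_K$ is monic, and $Q_K(1)=c\,(K-3)$ with $c$ independent of $K$. So either $Q_0(1)\le0$, or $Q_K(1)\le0$ for every $K\ge8$. In both cases there is a real root $s\ge1$.

The corresponding solution has $\delta x\ne0$, since otherwise $E=0$ and then $\psi=0$. The perturbation $\delta x$ is gauge invariant. ∎

Within this class, curing Eddington's instability makes every scalar harmonic with $\ell\ge2$ unstable. Equation (1) was proposed only for the homogeneous mode, but it has an obvious local version, with $u\cdot\nabla a=\theta a/3$. That version gives $P=-\big(\frac13+\frac{\rho_V}{9\tau}\big)E$, and (23) yields

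$$
s^2=1+(K-3)\Big(\frac13+\frac{\rho_V}{9\tau}\Big).
$$

At $K=0$ we recover Barceló's oscillation, $s^2=-\rho_V/(3\tau)$. For $\ell\ge2$ the modes grow, at a rate that is unbounded in $\ell$.

## 6 Cosmological remarks

- **The balance is reached dynamically.** By (9), $\rho_V/\rho_M$ tends to $(3\gamma-2)/2$ uniformly in space. The radius, density contrast, vorticity and gravitational waves all relax together. This includes small Bianchi IX perturbations. It also includes $\gamma=1$, which for ideal matter and a constant cosmological term is Jeans unstable.

- **The dominant energy condition holds.** In an orthonormal frame, $T_{\mu\nu}$ stays close to $\mathrm{diag}(3,-1,-1,-1)$.

- **The vacuum must act as an open reservoir.** Suppose the homogeneous states of some model had a continuous, nondecreasing total entropy that grows with energy at fixed volume. Data with $a=1$ and small $\dot a\ne0$ have $\rho_T=3+3\dot a^2$. They would have more entropy than the static state and could never converge to it. This is essentially Tolman's reason for the growth of cosmic cycles [19]. An attracting Einstein universe therefore cannot be thermodynamically closed in this sense, which agrees with the picture in [8].

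- **Scope.** Like (1), the law (5) is phenomenological, and we have not derived it from an action or a microscopic theory. Its parameters need only satisfy the inequalities (7), but these relate the response scale of the vacuum to the radius of the universe. The theorem concerns small perturbations. It does not decide the fate of large oscillations such as those of [4], and we make no claim of fitting the observed expansion.
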